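\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pb}{\overline{p}}
\newcommand{\ps}{\overline{p}_s^{\ast}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\begin{document}

\title[A short proof of the concentration-compactness principles]
{A short proof of the concentration-compactness principles for
$W^{s,p(\cdot,\cdot)}(\R^N)$ and application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the concentration-compactness principles of Ho and Kim
for fractional Sobolev spaces with variable exponents, under the original
hypotheses and with the original constant. Both principles follow from one
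cutoff inequality, applied to the truncations $(|u_n|-t)_+$ at finite points
and to $u_n$ at infinity. The accompanying critical imbedding and multiplicity
theorem receive short proofs as well.
\end{abstract}

\maketitle

\section{Introduction}

Variational problems with critical growth have been studied intensively since
the work of Brezis and Nirenberg \cite{BN}. Their lack of compactness is
described by the concentration-compactness principle (CCP) of Lions
\cite{Lions} and by its counterpart at infinity (see e.g., \cite{Cha}). Versions
of these principles are available for variable exponents \cite{FBS,Fu} and for
fractional order \cite{PP,MS,FBSS}. For the fractional spaces with variable
exponents introduced in \cite{KRV}, Ho and Kim \cite{HK} proved a critical
imbedding and both CCPs, and deduced a multiplicity theorem for a critical
nonlocal equation. Extensions to systems and to variable order can be found in
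\cite{BHN} and \cite{Sak}.

The proof in \cite{HK} follows the scheme of Lions and has two stages. In the
first, one subtracts the weak limit $u$, introduces the energy measure of
$u_n-u$, and locates the atoms by a reverse H\"older lemma for variable exponent
norms. In the second, one returns to $u_n$ and shrinks a cutoff around each
atom, in order to compare its masses with the right constant. The nonlocal
errors produced by shrinking and expanding cutoffs are the subject of two long
lemmas \cite[Lemmas 4.4 and 4.5]{HK}. The second stage is a delicate point even
for constant exponents; see \cite{MS,FBSS}.

The main aim of this paper is to prove the two CCPs (Theorems~\ref{CCP} and
\ref{CCP2}) without that machinery. We use two observations. First, the
hypotheses of \cite{HK} let $p$ vary only on a set of finite measure away from
the diagonal. The triangle inequality turns this set into a lower order term,
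and leaves a cutoff inequality with a constant exponent on its right-hand side
(Lemma~\ref{cutoff}). Second, we replace $u_n-u$ by $(|u_n|-t)_+$. This function
carries all the concentrated mass, its energy density is pointwise at most that
of $u_n$, and it makes every error term small, uniformly in $n$, as
$t\to\infty$. We thus compare the concentrated mass with the \emph{original}
energy measure on every Borel set. This one inequality gives both the atoms and
the relation between their masses, so there is no second stage.

The other two main results of \cite{HK} also simplify. Truncation yields the
critical imbedding without a covering argument (Theorem~\ref{imb}), and the
multiplicity theorem follows from the CCPs without further cutoff estimates
(Theorem~\ref{mult}). All four theorems are due to Ho and Kim. Our contribution
is their proofs, which use no result of \cite{HK}.

Several ingredients are borrowed. The product rule combined with Minkowski's
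inequality is used as in \cite{FBSS}, and the passage from a superlinear
inequality between measures to atoms goes back to \cite{Lions}. Truncation is a
classical device, and level set arguments have been used for CCPs of
Trudinger--Moser type, for instance in \cite{LLZ}.
Proposition~\ref{Vitali} is the mechanism behind the Brezis--Lieb lemma
\cite{BL}. In the application, we compare a Palais--Smale sequence with its weak
limit as in \cite{BN}, and the minimax scheme is that of \cite{SX,HK}.

Section~\ref{Pre} collects the standard facts that we need.
Section~\ref{Spaces} introduces the spaces and treats the critical imbedding.
The CCPs are proved in Section~\ref{CCPs}, which does not depend on
Theorem~\ref{imb}. Section~\ref{App} contains the application.

\section{Variable exponent Lebesgue spaces and classical fractional
spaces}\label{Pre}

Let $(X,\tau)$ be a $\sigma$-finite measure space and let $r$ be a measurable
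function on $X$ with $1<r^-:=\inf r\le r^+:=\sup r<\infty$. The space
$L^{r(\cdot)}_\tau(X)$ consists of the measurable $u$ with
$\int_X|u|^r\diff\tau<\infty$, and carries the Luxemburg norm
\[
\|u\|:=\inf\Big\{\gamma>0:\ \int_X|u/\gamma|^r\diff\tau\le1\Big\}.
\]
This norm is monotone in $|u|$, is the usual one when $r$ is constant, and
satisfies (see \cite{DHHR})
\begin{equation}\label{modular}
\min\big\{\|u\|^{r^-},\|u\|^{r^+}\big\}\le\int_X|u|^r\diff\tau
\le\max\big\{\|u\|^{r^-},\|u\|^{r^+}\big\}.
\end{equation}
We omit $\tau$ when it is the Lebesgue measure, and write
$\|\cdot\|_{r(\cdot)}$ for the norm of $L^{r(\cdot)}(\R^N)$. The continuous
exponents on $\overline\Omega$ with $1<r^-\le r^+<\infty$ form the class
$C_+(\overline\Omega)$.

Throughout, $s\in(0,1)$, and $\Omega$ is either $\R^N$ or a bounded Lipschitz
domain in $\R^N$. For $x\ne y$ put
\[
Du(x,y):=\frac{u(x)-u(y)}{|x-y|^s},\qquad
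\diff m:=\frac{\diff x\diff y}{|x-y|^N}.
\]
For a constant $r>1$, the classical space $W^{s,r}(\Omega)$ is the reflexive
Banach space defined by the norm
$\big(\int_\Omega|u|^r\diff x+\int_{\Omega\times\Omega}|Du|^r\diff m\big)^{1/r}$.

\begin{proposition}[\cite{DPV}]\label{classical}
If $1<r<N/s$, then $W^{s,r}(\Omega)\hookrightarrow L^{Nr/(N-sr)}(\Omega)$. If
moreover $\Omega$ is bounded, the imbedding
$W^{s,r}(\Omega)\hookrightarrow L^r(\Omega)$ is compact.
\end{proposition}

We shall pass to the limit by means of the following form of Vitali's theorem.

\begin{proposition}\label{Vitali}
Let $h_n\to h$ a.e.\ in $X$, and let $\{b_n\}$ be nonnegative and bounded in
$L^1_\tau(X)$. Suppose that for each $\delta>0$ there is a nonnegative
$c_\delta\in L^1_\tau(X)$ with $|h_n|\le\delta b_n+c_\delta$ for all $n$. Then
$h_n\to h$ in $L^1_\tau(X)$.
\end{proposition}

\begin{proof}
By Fatou's lemma $h$ is integrable. We have
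$|h_n-h|\le\min\{|h_n-h|,\,c_\delta+|h|\}+\delta b_n$. Apply dominated
convergence to the first term and then let $\delta\to0$.
\end{proof}

\section{The spaces $W^{s,p(\cdot,\cdot)}(\Omega)$}\label{Spaces}

The standing assumption on the exponent is the following.
\begin{itemize}
\item[$(\mathcal P_1)$] $p:\overline\Omega\times\overline\Omega\to\R$ is
symmetric and uniformly continuous, and $1<p^-\le p^+<N/s$.
\end{itemize}
Write $p(x):=p(x,x)$. The space $W^{s,p(\cdot,\cdot)}(\Omega)$ consists of the
measurable $u$ for which
\[
M(u):=\int_\Omega|u|^{p(x)}\diff x
+\int_{\Omega\times\Omega}|Du|^{p(x,y)}\diff m<\infty,
\]
with the norm $\|u\|_{s,p}:=\inf\{\gamma>0:\ M(u/\gamma)\le1\}$.

From now on, $(X,\tau)$ is the disjoint union of $(\Omega,\diff x)$ and
$(\Omega\times\Omega,m)$, and $Tu$ is the function equal to $u$ on the first
part and to $Du$ on the second. Then $M(u)=\int_X|Tu|^p\diff\tau$, and
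$\|u\|_{s,p}$ is the Luxemburg norm of $Tu$. In particular, \eqref{modular}
relates $M(u)$ to $\|u\|_{s,p}$. For $t>0$, the truncation
$G_tu:=(|u|-t)_+$ satisfies
\begin{equation}\label{contraction}
0\le G_tu\le|u|,\qquad |D(G_tu)|\le|Du|.
\end{equation}
We write $B_\e(z)$ for open balls, $B_R:=B_R(0)$, and
$\Omega_{z,\e}:=B_\e(z)\cap\Omega$. The letter $C$ stands for positive constants
whose values may change.

\begin{theorem}[Critical imbedding, {\cite[Theorem 3.3]{HK}}]\label{imb}
Suppose that $p$ satisfies $(\mathcal P_1)$ and
\begin{equation}\label{LH}
\inf_{\e>0}\ \sup_{\substack{x,y\in\Omega\\0<|x-y|<1/2}}
\Big(p(x,y)-\inf_{\Omega_{x,\e}\times\Omega_{y,\e}}p\Big)
\log\frac1{|x-y|}<\infty,
\end{equation}
and that $q$ satisfies
\begin{itemize}
\item[$(\mathcal Q_1)$] $q\in C_+(\overline\Omega)$, and each $x\in\Omega$ admits
$\e>0$ for which $\sup_{\Omega_{x,\e}}q\le Nr/(N-sr)$, where
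$r:=\inf_{\Omega_{x,\e}\times\Omega_{x,\e}}p$. If $\Omega=\R^N$, then $q$ is also
uniformly continuous and $q(x)>p(x)$ everywhere.
\end{itemize}
Then $W^{s,p(\cdot,\cdot)}(\Omega)\hookrightarrow L^{q(\cdot)}(\Omega)$.
\end{theorem}

\begin{proof}
We first show that $p$ is constant on the diagonal. The supremum in \eqref{LH}
does not increase when $\e$ decreases, so it has a finite value $H$ for some
$\e\in(0,1/2)$. Thus
\begin{equation}\label{LH1}
p(x,y)\le p(x',y')+\frac{H}{\log(1/|x-y|)}
\quad\text{if } 0<|x-y|<\e,\ x'\in\Omega_{x,\e},\ y'\in\Omega_{y,\e}.
\end{equation}
Letting $y\to x$ gives $p(x,x)\le p(x',y')$ for all $x',y'\in\Omega_{x,\e}$.
Taking $y'=x'$ and exchanging $x$ with $x'$, we see that $p(x,x)$ is locally
constant, hence equal to a constant $p_0$. The same inequality, together with
\eqref{LH1} for $x'=y'=x$, gives
\begin{equation}\label{LH2}
0\le p(x,y)-p_0\le\frac{H}{\log(1/|x-y|)}\quad\text{if }0<|x-y|<\e.
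\end{equation}
Also, $q\le p_0^\ast:=Np_0/(N-sp_0)$ by $(\mathcal Q_1)$.

Let $M(u)\le1$, $w:=G_1u$ and $d:=|x-y|$. Put $\omega(d):=d^{p_0}$ for $d<\e$ and
$\omega(d):=d^{-sp_0}$ for $d\ge\e$. We claim that
\begin{equation}\label{pointwise}
|Dw|^{p_0}\le e^H|Du|^{p(x,y)}+\omega(d)\big(|u(x)|^{p_0}+|u(y)|^{p_0}\big).
\end{equation}
For $d\ge\e$ this follows from $0\le w\le|u|$. If $d<\e$ and $|Dw|<d$, it holds
because $Dw=0$ unless $|u(x)|>1$ or $|u(y)|>1$. If $d<\e$ and $|Dw|\ge d$, then
\eqref{LH2} and \eqref{contraction} give
$|Dw|^{p_0}\le d^{\,p_0-p(x,y)}|Dw|^{p(x,y)}\le e^H|Du|^{p(x,y)}$.

Since $\int_{\R^N}\omega(|z|)|z|^{-N}\diff z<\infty$, integrating
\eqref{pointwise} bounds $w$ in $W^{s,p_0}(\Omega)$ independently of $u$. By
Proposition~\ref{classical}, $\int_\Omega w^{p_0^\ast}\diff x\le C$. As
$|u|\le2w$ where $|u|\ge2$, we have
\[
|u|^{q(x)}\le2^{p_0^\ast}\big(w^{p_0^\ast}+\min\{|u|,1\}^{q(x)}\big).
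\]
The last term in the parentheses is at most $1$, and at most $|u|^{p_0}$ if
$\Omega=\R^N$. In both cases $\int_\Omega|u|^{q(x)}\diff x\le C$, and
\eqref{modular} completes the proof.
\end{proof}

\section{The concentration-compactness principles}\label{CCPs}

\subsection{Statements of the principles}
From here on $\Omega=\R^N$, $E:=W^{s,p(\cdot,\cdot)}(\R^N)$, and
\[
\pb:=p^+,\qquad \ps:=\frac{N\pb}{N-s\pb},\qquad
p_\ast(x):=\inf_{y\in\R^N}p(x,y).
\]
The hypotheses are those of \cite{HK}.
\begin{itemize}
\item[$(\mathcal P_2)$] $p$ satisfies $(\mathcal P_1)$; for some
$\e_0\in(0,1/2)$ one has $p(x,y)=\pb$ whenever $|x-y|<\e_0$; and the set
$A:=\{p_\ast\ne\pb\}$ has finite Lebesgue measure.
\item[$(\mathcal Q_2)$] $q$ is uniformly continuous on $\R^N$,
$p_\ast\le q\le\ps$, and $\mathcal C:=\{q=\ps\}\ne\emptyset$.
\end{itemize}

Let $Z:=\{(x,y):\ p(x,y)<\pb\}$. By symmetry $Z\subset A\times A$, and
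$|x-y|\ge\e_0$ on $Z$. Hence $m(Z)\le\e_0^{-N}|A|^2<\infty$, and
\begin{equation}\label{onZ}
\|Dv\|_{L_m^{p(\cdot,\cdot)}(Z)}\le C\|Dv\|_{L_m^{\pb}(Z)}
\le C\|v\|_{L^{\pb}(A)}.
\end{equation}
Here the first inequality comes from $a^{p(x,y)}\le1+a^{\pb}$ $(a\ge0)$ and
\eqref{modular}, and the second from $|Dv|\le\e_0^{-s}(|v(x)|+|v(y)|)$ on $Z$.
On $X\setminus Z$ the exponent is constant. Splitting $Tv$ into its parts on $Z$
and on $X\setminus Z$, we obtain
\begin{equation}\label{split}
\|Tv\|_{L_\tau^{\pb}(X\setminus Z)}\le\|v\|_{s,p}
\le\|Tv\|_{L_\tau^{\pb}(X\setminus Z)}+C\|v\|_{L^{\pb}(A)}.
\end{equation}
By \eqref{onZ}, the norm of $W^{s,\pb}(\R^N)$ obeys the same bounds. Therefore
$E=W^{s,\pb}(\R^N)$ with equivalent norms. By Proposition~\ref{classical},
$E\hookrightarrow L^{\ps}(\R^N)$, and a weakly convergent sequence in $E$ has a
subsequence converging a.e.\ to its weak limit. Since $q\ge\pb$ outside $A$, we
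have $|v|^{q(x)}\le\chi_A+|v|^{\pb}+|v|^{\ps}$, so that
\[
S_q:=\inf_{v\in E\setminus\{0\}}\frac{\|v\|_{s,p}}{\|v\|_{q(\cdot)}}>0.
\]

Let $\mathcal M(\R^N)=C_0(\R^N)^\ast$ be the space of finite signed Radon
measures. We regard integrable functions as measures, and denote the energy
density of $v\in E$ by
\[
U[v](x):=|v(x)|^{\pb}
+\int_{\R^N}\frac{|v(x)-v(y)|^{p(x,y)}}{|x-y|^{N+sp(x,y)}}\diff y.
\]
Integrals without a domain are taken over $\R^N$.

\begin{theorem}[{\cite[Theorem 4.1]{HK}}]\label{CCP}
Under $(\mathcal P_2)$ and $(\mathcal Q_2)$, suppose that
$u_n\rightharpoonup u$ in $E$ and that
\[
U[u_n]\overset{\ast}{\rightharpoonup}\mu,\qquad
|u_n|^{q(x)}\overset{\ast}{\rightharpoonup}\nu\qquad\text{in }\mathcal M(\R^N).
\]
Then there are at most countably many distinct points $x_i\in\mathcal C$ and
numbers $\mu_i,\nu_i>0$ $(i\in I)$ such that
\begin{gather}
\mu\ge U[u]+\sum_{i\in I}\mu_i\delta_{x_i},\label{mu}\\
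\nu=|u|^{q(x)}+\sum_{i\in I}\nu_i\delta_{x_i},\label{nu}\\
S_q\,\nu_i^{1/\ps}\le\mu_i^{1/\pb}\quad\text{for all }i\in I.\label{munu}
\end{gather}
\end{theorem}

The second principle accounts for the mass that escapes to infinity.

\begin{theorem}[{\cite[Theorem 4.2]{HK}}]\label{CCP2}
In the setting of Theorem~\ref{CCP}, define
\[
\mu_\infty:=\lim_{R\to\infty}\limsup_{n\to\infty}\int_{B_R^c}U[u_n]\diff x,\qquad
\nu_\infty:=\lim_{R\to\infty}\limsup_{n\to\infty}\int_{B_R^c}|u_n|^{q(x)}\diff x.
\]
Then
\begin{equation}\label{total}
\limsup_{n\to\infty}\int U[u_n]\diff x=\mu(\R^N)+\mu_\infty,\qquad
\limsup_{n\to\infty}\int|u_n|^{q(x)}\diff x=\nu(\R^N)+\nu_\infty.
\end{equation}
If moreover
\begin{itemize}
\item[$(\mathcal E_\infty)$] the limit $q_\infty:=\lim_{|x|\to\infty}q(x)$ exists,
\end{itemize}
then
\begin{equation}\label{munuinf}
S_q\,\nu_\infty^{1/q_\infty}\le\mu_\infty^{1/\pb}.
\end{equation}
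\end{theorem}

In \cite{HK}, condition $(\mathcal E_\infty)$ also asks that $p(x,y)\to\pb$ as
$|x|,|y|\to\infty$. We shall not use this.

\subsection{An auxiliary lemma and proofs of the principles}
Both theorems rest on the following inequality.

\begin{lemma}\label{cutoff}
There is $C>0$ such that, for every $w\in E$, every $L>0$ and every
$L$-Lipschitz function $\phi:\R^N\to[0,1]$,
\begin{equation}\label{key}
S_q\|\phi w\|_{q(\cdot)}\le\Big(\int\phi\,U[w]\diff x\Big)^{1/\pb}
+C\Big(L^s\|w\|_{\pb}+\|\phi w\|_{L^{\pb}(A)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $D(\phi w)=\phi(x)Dw+w(y)D\phi$. By scaling, for every $y$,
\[
\int\frac{|D\phi(x,y)|^{\pb}}{|x-y|^N}\diff x
\le\int\frac{\min\{1,L|z|\}^{\pb}}{|z|^{N+s\pb}}\diff z=CL^{s\pb}.
\]
Minkowski's inequality in $L^{\pb}_\tau(X\setminus Z)$ therefore gives
\[
\|T(\phi w)\|_{L^{\pb}_\tau(X\setminus Z)}
\le\Big(\int\phi^{\pb}\,U[w]\diff x\Big)^{1/\pb}+CL^s\|w\|_{\pb}.
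\]
Now use $\phi^{\pb}\le\phi$, \eqref{split} and the definition of $S_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CCP}]
Passing to a subsequence changes none of $u,\mu,\nu$, so we may assume that
$u_n\to u$ a.e. Fatou's lemma, with a nonnegative weight in $C_c(\R^N)$, gives
\[
\mu\ge U[u]\qquad\text{and}\qquad\sigma:=\nu-|u|^{q(x)}\ge0.
\]
Let $\Lambda:=\sup_n\int|u_n|^{\ps}\diff x<\infty$. As $G_tu_n$ vanishes where
$|u_n|\le t$,
\begin{equation}\label{small}
(G_tu_n)^r\le t^{\,r-\ps}|u_n|^{\ps}\qquad\text{for }1\le r\le\ps.
\end{equation}

\smallskip
\noindent\textbf{Step 1: truncation keeps the mass of $\sigma$.}
We claim that, for $t\ge1$ and $0\le\psi\in C_c(\R^N)$,
\begin{equation}\label{keep}
\int\psi\diff\sigma\le\lim_{n\to\infty}\int\psi\,(G_tu_n)^{q(x)}\diff x.
\end{equation}
By the mean value theorem and Young's inequality, for each $\delta>0$,
\[
0\le|u_n|^{q(x)}-(G_tu_n)^{q(x)}\le\ps\,t\,|u_n|^{q(x)-1}
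\le\delta|u_n|^{q(x)}+C(\delta,t).
\]
Proposition~\ref{Vitali}, applied on $\operatorname{supp}\psi$, shows that
$\int\psi\,\big(|u_n|^{q(x)}-(G_tu_n)^{q(x)}\big)\diff x$ converges to a limit
not exceeding $\int\psi|u|^{q(x)}\diff x$. Subtracting this from
$\int\psi|u_n|^{q(x)}\diff x\to\int\psi\diff\nu$ proves \eqref{keep}.

If $\operatorname{supp}\psi$ does not meet the closed set $\mathcal C$, then
$q\le\ps-\eta$ on $\operatorname{supp}\psi$ for some $\eta>0$. By \eqref{keep}
and \eqref{small}, $\int\psi\diff\sigma\le\|\psi\|_\infty\Lambda t^{-\eta}$ for
all $t\ge1$. Hence $\sigma(\R^N\setminus\mathcal C)=0$.

\smallskip
\noindent\textbf{Step 2: comparison of $\sigma$ with $\mu$.}
We show that
\begin{equation}\label{Borel}
S_q\,\sigma(K)^{1/\ps}\le\mu(K)^{1/\pb}
\qquad\text{for every Borel set }K\subset\R^N.
\end{equation}
By inner regularity we may take $K$ compact and nonempty. Fix $L>0$, let
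$\phi:=(1-L\operatorname{dist}(\cdot,K))_+$, and let
$\gamma>S_q^{-1}\big(\int\phi\diff\mu\big)^{1/\pb}$. Apply Lemma~\ref{cutoff} to
$w=G_tu_n$. We have $U[w]\le U[u_n]$ by \eqref{contraction}, and
$\|w\|_{\pb}^{\pb}\le\Lambda t^{\pb-\ps}$ by \eqref{small}. Thus
\[
S_q\limsup_{n\to\infty}\|\phi\,G_tu_n\|_{q(\cdot)}
\le\Big(\int\phi\diff\mu\Big)^{1/\pb}
+C(L^s+1)\big(\Lambda t^{\pb-\ps}\big)^{1/\pb}.
\]
Fix $t\ge1$ so large that the right-hand side is less than $S_q\gamma$. Then
$\int(\phi/\gamma)^{q(x)}(G_tu_n)^{q(x)}\diff x\le1$ for large $n$. Since
$\phi=1$ on $K$ and $q=\ps$ holds $\sigma$-a.e., \eqref{keep} gives
\[
\gamma^{-\ps}\sigma(K)\le\int(\phi/\gamma)^{q(x)}\diff\sigma\le1.
\]
As $\gamma$ was arbitrary,
$S_q\sigma(K)^{1/\ps}\le\big(\int\phi\diff\mu\big)^{1/\pb}$. Letting
$L\to\infty$ yields \eqref{Borel}.

\smallskip
\noindent\textbf{Step 3: the atoms.}
The set $\Sigma:=\{x:\ \mu(\{x\})>0\}$ is at most countable. Given $\delta>0$,
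each point outside $\Sigma$ lies in an open ball of $\mu$-measure less than
$\delta$, and countably many of these balls cover $\R^N\setminus\Sigma$. So
$\R^N\setminus\Sigma$ is a countable disjoint union of Borel sets $K_j$ with
$\mu(K_j)<\delta$. By \eqref{Borel},
\[
S_q^{\ps}\,\sigma(\R^N\setminus\Sigma)\le\sum_j\mu(K_j)^{\ps/\pb}
\le\delta^{\ps/\pb-1}\mu(\R^N).
\]
Letting $\delta\to0$ gives $\sigma(\R^N\setminus\Sigma)=0$. Hence
$\sigma=\sum_{i\in I}\nu_i\delta_{x_i}$ with $\nu_i>0$ and, by Step~1,
$x_i\in\mathcal C$. This is \eqref{nu}. Put $\mu_i:=\mu(\{x_i\})>0$. Then
\eqref{munu} is \eqref{Borel} for $K=\{x_i\}$. Finally, $\mu$ dominates the two
mutually singular measures $U[u]$ and $\sum_i\mu_i\delta_{x_i}$, and therefore
their sum. This is \eqref{mu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CCP2}]
Let $\phi_R(x):=\min\{1,(|x|/R-1)_+\}$. Since $1-\phi_R\in C_c(\R^N)$,
\[
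\limsup_{n\to\infty}\int U[u_n]\diff x
=\int(1-\phi_R)\diff\mu+\limsup_{n\to\infty}\int\phi_R\,U[u_n]\diff x.
\]
As $\chi_{B_{2R}^c}\le\phi_R\le\chi_{B_R^c}$, the two terms on the right tend to
$\mu(\R^N)$ and $\mu_\infty$ when $R\to\infty$. The same argument applies to
$|u_n|^{q(x)}$, and \eqref{total} follows.

Now apply Lemma~\ref{cutoff} with $w=u_n$, $\phi=\phi_R$ and $L=1/R$. By
H\"older's inequality, the last term of \eqref{key} is at most
\[
C\big(R^{-s}\|u_n\|_{\pb}+|A\setminus B_R|^{s/N}\|u_n\|_{\ps}\big),
\]
which tends to $0$ as $R\to\infty$, uniformly in $n$. Let
$\gamma>S_q^{-1}\mu_\infty^{1/\pb}$. For all large $R$ we then have
$\limsup_n\|\phi_Ru_n\|_{q(\cdot)}<\gamma$, and hence
\[
\Big(\inf_{x\in B_{2R}^c}\gamma^{-q(x)}\Big)
\limsup_{n\to\infty}\int_{B_{2R}^c}|u_n|^{q(x)}\diff x\le1.
\]
Under $(\mathcal E_\infty)$, letting $R\to\infty$ gives
$\nu_\infty\le\gamma^{q_\infty}$. As $\gamma$ was arbitrary, \eqref{munuinf}
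follows.
\end{proof}

\section{Application}\label{App}

\subsection{The multiplicity theorem}
Consider the equation
\begin{equation}\label{eq}
\mathcal Lu+|u|^{\pb-2}u=f(x,u)+\lambda|u|^{q(x)-2}u\quad\text{in }\R^N,
\qquad u\in E,
\end{equation}
where
\[
\mathcal Lu(x):=2\,\mathrm{p.v.}\!\int
\frac{|u(x)-u(y)|^{p(x,y)-2}(u(x)-u(y))}{|x-y|^{N+sp(x,y)}}\diff y.
\]
With $F(x,t):=\int_0^tf(x,\xi)\diff\xi$, the assumptions on $f$ read as follows.
\begin{itemize}
\item[$(\mathcal F1)$] $f$ is a Carath\'eodory function on $\R^N\times\R$, odd
in $t$.
\item[$(\mathcal F2)$] $|f(x,t)|\le\sum_{j=1}^la_j(x)|t|^{r_j(x)-1}$, where
$r_j\in C_+(\R^N)$, $\inf(q-r_j)>0$ and
$0<a_j\in L^{q(\cdot)/(q(\cdot)-r_j(\cdot))}(\R^N)$.
\item[$(\mathcal F3)$] For some ball $B$ and some
$0<a\in L^{q(\cdot)/(q(\cdot)-\pb)}(B)$, the quotient $F(x,t)/(a(x)|t|^{\pb})$
tends to $\infty$ as $|t|\to\infty$, uniformly for a.e.\ $x\in B$. Moreover,
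$\sup_{|t|\le t_0}|F(\cdot,t)|\in L^1(B)$ for each $t_0>0$.
\item[$(\mathcal F4)$] $\alpha F(x,t)-f(x,t)t\le g(x)$ for some
$\alpha\in[\pb,q^-)$ and $0<g\in L^1(\R^N)$.
\end{itemize}
The further condition $\max_jr_j^+>p^-$ of \cite{HK} will not be needed. By
$(\mathcal F2)$ and Young's inequality, each $\delta>0$ admits a nonnegative
$c_\delta\in L^1(\R^N)$ with
\begin{equation}\label{growth}
|F(x,t)|+|f(x,t)t'|\le\delta\big(|t|^{q(x)}+|t'|^{q(x)}\big)+c_\delta(x)
\qquad(t,t'\in\R).
\end{equation}
By the usual continuity of Nemytskii operators, the even functional
\[
J_\lambda(u):=\int_X\frac{|Tu|^p}{p}\diff\tau-\int F(x,u)\diff x
-\lambda\int\frac{|u|^{q(x)}}{q(x)}\diff x
\]
is of class $C^1$ on $E$, with
\[
\langle J_\lambda'(u),v\rangle=\int_X|Tu|^{p-2}Tu\,Tv\diff\tau
-\int f(x,u)v\diff x-\lambda\int|u|^{q(x)-2}uv\diff x.
\]
Its critical points are, by definition, the weak solutions of \eqref{eq}.

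\begin{theorem}[{\cite[Theorem 5.1]{HK}}]\label{mult}
Assume $(\mathcal P_2)$, $(\mathcal Q_2)$, $(\mathcal E_\infty)$, $\pb<q^-$ and
$(\mathcal F1)$--$(\mathcal F4)$. There are numbers
$\lambda_1>\lambda_2>\dots>0$ such that \eqref{eq} has at least $k$ pairs of
nontrivial weak solutions whenever $0<\lambda<\lambda_k$.
\end{theorem}

\subsection{Proof of Theorem~\ref{mult}}
We use the symmetric mountain pass theorem of Ambrosetti and Rabinowitz, with a
local Palais--Smale condition as in the work of Silva and Xavier.

\begin{lemma}[\cite{AR,SX}]\label{smp}
Let $E=V\oplus Y$ be a real Banach space, with $Y$ closed and $\dim V<\infty$,
and let $J\in C^1(E,\R)$ be even with $J(0)=0$. Suppose that
\begin{itemize}
\item[$(\mathcal J1)$] $J$ has a positive lower bound on the unit sphere of $Y$;
\item[$(\mathcal J2)$] $J(u)\to-\infty$ as $\|u\|\to\infty$ in a subspace $W$
with $\dim V<\dim W<\infty$;
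\item[$(\mathcal J3)$] for some $b>\max_WJ$, the $(\mathrm{PS})_c$ condition
holds for all $c\in[0,b]$.
\end{itemize}
Then $J$ has at least $\dim W-\dim V$ pairs of nontrivial critical points.
\end{lemma}

The CCPs enter through the next lemma.

\begin{lemma}\label{PS}
For each $b>0$ there is $\lambda(b)>0$ such that $J_\lambda$ satisfies
$(\mathrm{PS})_c$ whenever $c\le b$ and $0<\lambda<\lambda(b)$.
\end{lemma}

\begin{proof}
Let $J_\lambda(u_n)\to c\le b$ and $J_\lambda'(u_n)\to0$, and write
$\rho(v):=\int|v|^{q(x)}\diff x$. Estimating
$J_\lambda(u_n)-\frac1\alpha\langle J_\lambda'(u_n),u_n\rangle$ from below by
$(\mathcal F4)$, we get
\begin{equation}\label{kappa}
\lambda\rho(u_n)\le\kappa+o(1)\big(1+\|u_n\|_{s,p}\big),\qquad
\kappa:=\frac{b+\|g\|_1/\alpha}{1/\alpha-1/q^-}.
\end{equation}
By \eqref{growth} and \eqref{kappa},
\[
M(u_n)/\pb\le J_\lambda(u_n)+(1+\lambda)\rho(u_n)+\|c_1\|_1
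\le C\big(1+\|u_n\|_{s,p}\big).
\]
So $\{u_n\}$ is bounded, by \eqref{modular}. As $E$ is reflexive, we may pass to
a subsequence for which the hypotheses of Theorem~\ref{CCP} hold, $u_n\to u$
a.e., and $M(u_n)$ and $\rho(u_n)$ converge.

By Young's inequality and \eqref{growth}, Proposition~\ref{Vitali} applies to
each of the three integrands of $\langle J_\lambda'(u_n),u\rangle$, and to
$f(x,u_n)u_n$. Hence $\langle J_\lambda'(u),u\rangle=0$ and
$\int f(x,u_n)u_n\diff x\to\int f(x,u)u\diff x$. Since also
$\langle J_\lambda'(u_n),u_n\rangle\to0$, we find
\[
\ell:=\lim_{n\to\infty}M(u_n)-M(u)
=\lambda\Big(\lim_{n\to\infty}\rho(u_n)-\rho(u)\Big)\le\kappa.
\]
Let $i$ run over $I\cup\{\infty\}$. By \eqref{mu}, \eqref{nu} and \eqref{total},
\[
\sum_i\mu_i\le\ell=\lambda\sum_i\nu_i.
\]
In particular $\mu_i\le\kappa$. Both $\ps$ and $q_\infty$ exceed $\pb$, so
\eqref{munu} and \eqref{munuinf} give $\nu_i\le C_b\mu_i$, where $C_b>0$ depends
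only on $\kappa$, $S_q$ and the exponents. Thus $0\le\ell\le\lambda C_b\ell$, and
$\ell=0$ if $\lambda<\lambda(b):=1/C_b$. In that case Fatou's lemma, applied to
$2^{\pb}(|Tu_n|^p+|Tu|^p)-|Tu_n-Tu|^p\ge0$, yields $M(u_n-u)\to0$. That is,
$u_n\to u$ in $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mult}]
Enumerate the cubes with rational vertices as $Q_1,Q_2,\dots$, and let $Y_n$ be
the set of $u\in E$ with $\int_{Q_j}u\diff x=0$ for all $j\le n$. This is a
closed subspace of finite codimension. Any sequence of unit vectors $u_n\in Y_n$
tends weakly to $0$, because its weak limit points have zero integral over every
$Q_j$. By \eqref{growth} and Proposition~\ref{Vitali}, applied along a.e.\
convergent subsequences, $\int F(x,u_n)\diff x\to0$. We can therefore fix
$Y=Y_{n_0}$ such that $\int F(x,u)\diff x\le1/(3\pb)$ on its unit sphere. On
that sphere $M(u)=1$ and $\rho(u)\le C$, so $J_\lambda\ge2/(3\pb)-C\lambda$
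there. Hence $(\mathcal J1)$ holds for $0<\lambda<\lambda_0$, with some
$\lambda_0>0$. Let $V$ be a complement of $Y$.

Given $k\ge1$, choose a subspace $W_k\subset C_c^\infty(B)$ of dimension
$\dim V+k$. By $(\mathcal F3)$, each $\theta>0$ admits $h_\theta\in L^1(B)$ with
$F(x,t)\ge\theta a(x)|t|^{\pb}-h_\theta(x)$ for a.e.\ $x\in B$ and all $t$. For
$u\in W_k$ with $\|u\|_{s,p}\ge1$, this gives
\[
J_0(u)\le\|u\|_{s,p}^{\pb}-\theta\int_Ba|u|^{\pb}\diff x+\|h_\theta\|_{L^1(B)}.
\]
All norms on $W_k$ are equivalent, so a large $\theta$ shows that
$J_0\to-\infty$ at infinity in $W_k$. As $J_\lambda\le J_0$, condition
$(\mathcal J2)$ holds, and $\max_{W_k}J_\lambda<b_k:=1+\max_{W_k}J_0$.

Finally, choose a strictly decreasing sequence with
$0<\lambda_k\le\min\{\lambda_0,\lambda(b_k)\}$. For $0<\lambda<\lambda_k$,
Lemma~\ref{PS} gives $(\mathcal J3)$, and Lemma~\ref{smp} provides $k$ pairs of
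nontrivial solutions.
\end{proof}

\end{document}
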